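\documentclass[11pt, a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title[The Inverse Spectral Theorem without properness]{The Inverse Spectral Theorem without Properness or Transversality}
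\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inverse eigenvectors of a square matrix $M$ with weight $t$ are the solutions of the equations $\alpha_k(M\alpha)_k=t_k$. Ambrus proved that they yield an explicit isotropic decomposition if $M$ has unit diagonal, all of its principal minors are nonzero and all solutions are simple, or if $M$ is the Gram matrix of pairwise nonparallel real unit vectors. We determine all complex matrices with unit diagonal for which the decomposition holds at generic weights. The only obstructions are certain principal submatrices of rank one. In particular, it suffices that the principal minors of order two be nonzero, although the principal minors alone do not decide the question. In the absence of an obstruction, the decomposition holds at every weight at which no solution escapes to infinity, with multiple solutions allowed. We also give a sharp bound on the number of solutions that may escape. Furthermore, we show that the inverse eigenvectors are real for all positive weights exactly when $M$ is real with nonnegative principal minors. They then carry a probability measure, and we find a necessary and sufficient condition for the decomposition at each positive weight. The proofs relate the solutions at infinity to semikernels of directed graphs.
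\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

The solution of the polarization problem by Mart\'inez and Ortega-Moreno \cite{MOM} and the proof of the Gaussian product inequality by Ouimet and Greaves \cite{OG} both rest on an averaging identity over the solutions of a system of quadratic equations. Ambrus \cite{Ambrus26} expressed this identity as a decomposition of the identity operator in terms of \emph{inverse eigenvectors}, a notion originating in \cite{Ball,Ambrus2009}. His \emph{Inverse Spectral Theorem} establishes the decomposition for complex matrices under two assumptions, properness and transversality, and for real correlation matrices.

The purpose of this article is to find the exact range of validity of that theorem. Properness means that none of the principal minors vanishes. We show that, for generic weights, a singular principal submatrix can do harm only if it has rank one, and we determine when it does. We also identify the matrices for which the decomposition comes from a probability measure on $\R^n$, and for these we settle the question at every positive weight.

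\medskip

We use the notation of \cite{Ambrus26}. Let $M=(m_{kl})\in\C^{n\times n}$ with $n\ge1$, and $[n]=\{1,\ldots,n\}$. The diagonal part of $M$ is $\Diag M$, and $\D(x)$ is the diagonal matrix with diagonal $x$. We write $x\odot y$ and $x^{-1}$ for the coordinatewise product and inverse, $x\otimes y=xy^\top$, and $\one=(1,\ldots,1)$. For $R,S\subset[n]$, let $M_{R,S}$ be the submatrix with rows in $R$ and columns in $S$, let $x_S$ be the restriction of $x$ to $S$, and put
\[
M_S=M_{S,S},\qquad m_S=\det M_S,\qquad x^S=\prod_{j\in S}x_j,\qquad \PP(M)=\{S\subset[n]:m_S\ne0\},
\]
where $m_\emptyset=x^\emptyset=1$. A \emph{$P_0$-matrix} is a real matrix, not necessarily symmetric, whose principal minors are all nonnegative \cite{FP}.

A \emph{weight} is a vector $t\in(\C\setminus\{0\})^n$, and we always set $T=\D(t)$. A statement holds for \emph{generic} $t$ if it holds outside the zero set of a nonzero polynomial, which may depend on~$M$. Let $F_M(x)=x\odot Mx$. The set of \emph{inverse eigenvectors} of $M$ with weight $t$ is
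\[
\I_t(M)=\{\alpha\in\C^n:F_M(\alpha)=t\}.
\]
For $t=\one$, this is the equation $M\alpha=\alpha^{-1}$. Define
\begin{equation}\label{eq:K}
K(x,y)=\det\bigl(I_n+T^{-1}\D(x)M\D(y)\bigr)=\sum_{S\subset[n]}\frac{m_S}{t^S}\,x^Sy^S,
\qquad c(\alpha)=\frac1{K(\alpha,\alpha)}.
\end{equation}
Changing the weight amounts to a diagonal similarity: the map $\alpha\mapsto T^{-1/2}\alpha$ takes $\I_t(M)$ onto $\I_\one(T^{-1/2}MT^{1/2})$ and preserves the coefficients $c(\alpha)$.

The Jacobian determinant of $F_M$ at $\alpha\in\I_t(M)$ is
\begin{equation}\label{eq:J}
J_M(\alpha)=\det\bigl(\D(M\alpha)+\D(\alpha)M\bigr)=K(\alpha,\alpha)\prod_j(M\alpha)_j.
\end{equation}
Thus $c(\alpha)$ is defined exactly when $\alpha$ is a simple solution. To allow multiple solutions, we use local Grothendieck residues. If $\I_t(M)$ is finite and $g$ is a polynomial, let
\[
\LL_t(g)=\sum_{\alpha\in\I_t(M)}\res_{F_M-t,\,\alpha}\Big(g(x)\prod_j(Mx)_j\Big).
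\]
When all solutions are simple, which is the \emph{transversality} assumption of \cite{Ambrus26}, formula \eqref{eq:J} gives $\LL_t(g)=\sum c(\alpha)g(\alpha)$. The decomposition in question is
\begin{equation}\label{eq:IST}
\LL_t(1)=1,\qquad \LL_t(x\otimes x)=T.
\end{equation}

\medskip

Our first theorem involves one property of the weight and one of the matrix.

We call $t$ \emph{tame} if there is no sequence of points $x\in\C^n$ with $|x|\to\infty$ and $F_M(x)\to t$. In that case $\I_t(M)$ is a compact algebraic set, so it is finite. For every matrix, generic weights are tame (Lemma~\ref{lemma:generic}). For a proper matrix, all weights are tame \cite[Proposition~2]{Ambrus26}.

Suppose that $\Diag M=I_n$. A set $C\subset[n]$ with $\#C\ge2$ is an \emph{obstruction} of $M$ if $\rank M_C=1$ and, for every $j\notin C$,
\begin{equation}\label{eq:obstruction}
\rank M_{C\cup\{j\},\,C}=1\quad\Longrightarrow\quad\rank M_{C,\,C\cup\{j\}}=1.
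\end{equation}

\begin{theorem}[Inverse Spectral Theorem for complex matrices]\label{thm:complex}
Let $M\in\C^{n\times n}$ satisfy $\Diag M=I_n$. Then $\LL_t(1)=1$ for every tame weight $t$. Moreover:
\begin{enumerate}[\rm(a)]
\item If $M$ has no obstruction, then $\LL_t(x\otimes x)=T$ for every tame weight $t$. This is the case whenever $m_{kl}m_{lk}\ne1$ for all $k\ne l$.
\item If $M$ has an obstruction $C$, then for generic $t$ we have $\LL_t(x_k^2)\ne t_k$ for all $k\in C$.
\end{enumerate}
\end{theorem}

A proper matrix has no obstruction, so part (a) contains \cite[Theorem~1]{Ambrus26} and shows that transversality is not needed there. It also applies to highly singular matrices, such as matrices of rank two and arbitrary size. No condition on the principal minors can replace the one in the theorem. Indeed, consider
\begin{equation}\label{eq:examples}
M'=\begin{pmatrix}1&1&0\\1&1&1\\0&0&1\end{pmatrix},\qquad
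M''=\begin{pmatrix}1&1&0&0\\1&1&1&1\\0&0&1&0\\0&0&0&1\end{pmatrix}.
\end{equation}
Neither matrix has an obstruction. The transpose of $M'$ has the same principal minors as $M'$, but it has the obstruction $\{1,2\}$.

\medskip

Condition \eqref{eq:obstruction} comes from graph theory. The \emph{digraph} of a matrix $M$ has vertex set $[n]$ and an arc $i\to j$ whenever $m_{ij}\ne0$; loops are included. A nonempty set $C$ is \emph{independent} if $M_C=0$. For such a set, let $B(C)$ be the set of vertices that have an arc into $C$. Let $Z(C)$ be the set of vertices outside $C$ that can be reached from $C$ by a directed path avoiding $B(C)$. The independent set $C$ is a \emph{semikernel} of $M$ if $Z(C)=\emptyset$, that is, if every vertex that receives an arc from $C$ also sends an arc to $C$. This notion is due to Neumann-Lara \cite{NL}; note that our semikernels are nonempty.

We also need a weighted variant. An independent set $C$, with $Z=Z(C)$, is a \emph{$t$-semikernel} of $M$ if either $Z=\emptyset$, or
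\[
M_{C,Z}\,z=0\quad\text{for some } z\in\I_{t_Z}(M_Z).
\]

For $S\in\PP(M)$, the \emph{principal pivot transform} $M*S$ is defined as follows (see \cite{Tsatsomeros}). Let $\tilde x,\tilde y$ arise from $x,y$ by exchanging $x_j$ and $y_j$ for every $j\in S$. Then $M*S$ is the matrix for which $y=Mx$ is equivalent to $\tilde y=(M*S)\tilde x$. If $m_{kk}=1$, the entries of $M*k:=M*\{k\}$ are
\begin{equation}\label{eq:pivot}
\tilde m_{kk}=1,\qquad\tilde m_{kj}=-m_{kj},\qquad\tilde m_{ik}=m_{ik},\qquad\tilde m_{ij}=m_{ij}-m_{ik}m_{kj}\qquad(i,j\ne k).
\end{equation}
The following statement is proved in Section~\ref{section:matrices}.

\begin{proposition}\label{prop:obstruction}
Let $\Diag M=I_n$ and $k\in[n]$. The semikernels of $M*k$ are exactly the sets $C\setminus\{k\}$, where $C$ is an obstruction of $M$ containing $k$.
\end{proposition}

Geometric applications require real inverse eigenvectors and positive coefficients. Our second theorem treats this situation with no tameness or genericity assumption.

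\begin{theorem}[Inverse Spectral Theorem for real matrices]\label{thm:real}
Let $M\in\C^{n\times n}$ satisfy $\Diag M=I_n$. Then $\I_t(M)\subset\R^n$ for every $t\in(0,\infty)^n$ if and only if $M$ is a $P_0$-matrix. In that case, for every $t\in(0,\infty)^n$,
\[
\mu_t=\sum_{\I_t(M)}c(\alpha)\,\delta_\alpha
\]
is a centered discrete probability measure on $\R^n$, and
\begin{equation}\label{eq:bessel}
\sum_{\I_t(M)}c(\alpha)\,\alpha\otimes\alpha\preceq T
\end{equation}
in the positive semidefinite order. Equality holds if and only if none of the matrices $M*k$, $k\in[n]$, has a $t$-semikernel. In particular, equality holds
\begin{enumerate}[\rm(a)]
\item for every positive $t$, if $m_{kl}m_{lk}<1$ for all $k\ne l$;
\item for generic positive $t$, if $M$ has no obstruction;
\item for no positive $t$, if $M$ has an obstruction.
\end{enumerate}
\end{theorem}

For symmetric $M$, part (a) is \cite[Theorems~2 and~5]{Ambrus26}. For the $P_0$-matrices in \eqref{eq:examples}, the criterion shows that $M'$ satisfies \eqref{eq:IST} at every positive weight, while $M''$ does so exactly when $t_3\ne t_4$.

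\medskip

For real Gram matrices, the identity $\sum c(\alpha)=1$ goes back to Aomoto and Forrester \cite{AF}. The full decomposition is also contained in \cite[Equation~(7)]{OG} in the positive definite case, and in \cite[Theorem~2.4]{MOM2} for pairwise nonparallel vectors; see \cite{Ambrus26b} for an elementary account. Our starting point is the determinantal orthogonality relation of Ouimet and Greaves, which we recall in Lemma~\ref{lemma:orth}. As in \cite{Ambrus26}, we then approximate $M$ by proper matrices and study the solutions that escape to infinity. The estimate used there for these solutions relies on positive semidefiniteness. We replace it by a differentiation argument over the field of Puiseux series (Lemma~\ref{lemma:valuation}), which shows that the largest coordinates of an escaping solution form a semikernel unless its coefficient tends to zero.

Section~\ref{section:extensions} extends Theorem~\ref{thm:complex} to higher moments and arbitrary diagonals, and to weights that are not tame. At such weights \eqref{eq:IST} can fail even if $\det M$ is the only vanishing principal minor. For complex matrices we do not characterize the non-tame weights at which \eqref{eq:IST} holds, but we prove a sufficient condition that is sharp in terms of the number of escaping solutions. Section~\ref{section:consequences} contains some consequences.

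\section{Residues and generic weights}\label{section:residues}

In this section, $M\in\C^{n\times n}$ is arbitrary. We collect standard facts about the fibers of a polynomial map; see \cite{Jelonek} for much more on the values over which such a map fails to be proper.

\begin{lemma}\label{lemma:generic}
There is an integer $d(M)\ge0$ such that a generic weight $t$ is tame and $\I_t(M)$ consists of $d(M)$ simple solutions. For every polynomial $g$, there is a rational function $\LL(g)$ whose value at each of these weights $t$ is $\LL_t(g)$.

If $\Omega\supset\C$ is an algebraically closed field and $u_1,\ldots,u_n\in\Omega$ are algebraically independent over $\C$, then $\LL(g)(u)=\sum c(\alpha)g(\alpha)$, where $\alpha$ runs over the solutions of $F_M(\alpha)=u$ in $\Omega^n$ and $c$ is formed with the weight $u$.
\end{lemma}

\begin{proof}
If the image of $F_M$ lies in a hypersurface, take $d(M)=0$ and $\LL(g)=0$. Otherwise, the substitution $t=F_M(x)$ makes $\C(x)$ a finite separable extension of $\C(t)$; let $d(M)$ be its degree. After inverting a suitable nonzero polynomial $a(t)$ divisible by $t_1\cdots t_n$, the ring $\C[x]$ becomes a finite \'etale algebra of rank $d(M)$ over $\C[t,1/a]$. Hence $F_M$ is a proper unramified covering over $\{a\ne0\}$. Let $\LL(g)$ be the trace of the element $cg$ of this algebra. At any point of $\{a\neq0\}$ with coordinates in an algebraically closed field, the trace equals the sum of the values of $cg$ on the fiber.
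\end{proof}

We shall use the continuity principle for residues; see \cite[Chapter~5]{GH} or \cite[\S II.5]{Tsikh}. Let $\alpha$ be an isolated point of $F_M^{-1}(t)$ of multiplicity $\nu$, and let $U$ be a small ball around it. If $t'$ is a regular value close to $t$, then $U$ contains exactly $\nu$ points $\beta$ of $F_M^{-1}(t')$, and for every polynomial $h$,
\begin{equation}\label{eq:continuity}
\sum_{\beta}\frac{h(\beta)}{J_M(\beta)}\to\res_{F_M-t,\,\alpha}(h)\qquad\text{as }t'\to t.
\end{equation}

If $\I_t(M)$ is finite, we define the \emph{deficiency} $\ell(t)$ to be $d(M)$ minus the sum of the multiplicities of the points of $\I_t(M)$. As $t'\to t$ through generic weights, exactly $\ell(t)$ points of $\I_{t'}(M)$ tend to infinity. By \eqref{eq:continuity}, the contribution of the other points to $\LL_{t'}(g)$ tends to $\LL_t(g)$. The symmetry $\alpha\mapsto-\alpha$ shows that $\ell(t)$ is even. A tame weight has deficiency zero, which gives the next statement.

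\begin{lemma}\label{lemma:tame}
If $\LL(g)$ is a polynomial, then $\LL_t(g)=\LL(g)(t)$ for every tame weight $t$.
\end{lemma}

\section{Pivots and semikernels of matrices}\label{section:matrices}

We first describe the effect of a pivot on the moments. A superscript on $\LL$ indicates the underlying matrix, and $\triangle$ denotes the symmetric difference.

\begin{lemma}\label{lemma:pivot}
Let $S\in\PP(M)$ and $R\subset[n]$. Then
\begin{equation}\label{eq:tucker}
\det(M*S)_{R\triangle S}=\frac{m_R}{m_S}.
\end{equation}
If all points of $\I_t(M)$ are simple, then so are all points of $\I_t(M*S)$, and
\begin{equation}\label{eq:pivotmoment}
\LL_t^{M*S}\bigl(x^{R\triangle S}\bigr)=\frac{m_S}{t^{R\cap S}}\,\LL_t^M\bigl(x^Sx^R\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:tucker} is classical \cite{Tsatsomeros}. To verify it, let $\pi_R$ be the linear map that replaces $x_j$ by $(Mx)_j$ for every $j\in R$. Then $\det\pi_R=m_R$, and the corresponding map for the matrix $M*S$ and the set $R\triangle S$ is $\pi_R\circ\pi_S^{-1}$.

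Since $F_M=F_{M*S}\circ\pi_S$, the map $\alpha\mapsto\tilde\alpha=\pi_S\alpha$ is a bijection from $\I_t(M)$ to $\I_t(M*S)$ which preserves simplicity. It replaces $\alpha_j$ by $t_j/\alpha_j$ for $j\in S$, so
\[
\tilde\alpha^{R\triangle S}=t^{S\setminus R}\,\alpha^R/\alpha^S\qquad\text{for every }R\subset[n].
\]
Substituting this and \eqref{eq:tucker} into the expansion \eqref{eq:K} shows that the coefficient of $\tilde\alpha$ equals $c(\alpha)\,m_S(\alpha^S)^2/t^S$. Multiplying the last two expressions and summing over $\alpha$ gives \eqref{eq:pivotmoment}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
The digraph of $M*k$ has a loop at $k$, so no independent set contains $k$. Let $C'\subset[n]\setminus\{k\}$ be nonempty, and put $C=C'\cup\{k\}$. By \eqref{eq:pivot} and Gaussian elimination,
\[
\rank M_{R\cup\{k\},\,S\cup\{k\}}=1+\rank(M*k)_{R,S}\qquad\text{whenever }k\notin R\cup S.
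\]
Thus $C'$ is independent in $M*k$ if and only if $\rank M_C=1$. Assume that this holds. For $j\notin C$, condition \eqref{eq:obstruction} says that if there is no arc from $j$ to $C'$, then there is none from $C'$ to $j$. This is the semikernel condition at $j$. At the vertex $k$ the condition is automatic, because $m_{ki}m_{ik}=1$ gives an arc $k\to i$ for every $i\in C'$.
\end{proof}

The next lemma is needed only in the real case. For $w\in\R^n$, write $w(S)=\sum_{j\in S}w_j$. Cycles are directed and have no repeated vertices, and a loop is a cycle.

\begin{lemma}\label{lemma:cycles}
If $w(S)\ge0$ for every $S\in\PP(M)$, then $w(S)\ge0$ whenever $S$ is the vertex set of a cycle in the digraph of $M$.
\end{lemma}

\begin{proof}
Suppose not, and let $\gamma_1$ be a shortest cycle whose vertex set $S$ has $w(S)<0$. Then $m_S=0$, so the expansion of this determinant has a nonzero term besides the one given by~$\gamma_1$. That term corresponds to a partition of $S$ into cycles, and the sum of $w$ over one of them is negative. By minimality, it is a cycle $\gamma_2\ne\gamma_1$ through all of $S$.

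An arc of $\gamma_2$ that is not in $\gamma_1$ forms, together with a path in $\gamma_1$, a cycle $\gamma$ of length less than $\#S$. Remove $\gamma$ from the multiset of arcs of $\gamma_1$ and $\gamma_2$. Fewer than $2\#S$ arcs remain, and they split into cycles, since in-degrees and out-degrees agree. At most one of these cycles has length $\#S$. The sum of $w$ over $\gamma$, and over each of the other short cycles, is nonnegative. Adding up yields $2w(S)\ge w(S)$, a contradiction.
\end{proof}

\section{Inverse eigenvectors}\label{section:IEV}

It will be convenient to consider also the shifted equation
\begin{equation}\label{eq:shift}
x\odot(Mx+b)=t.
\end{equation}
We keep the definitions in \eqref{eq:K}. As in \eqref{eq:J}, a solution $\alpha$ is simple if and only if $K(\alpha,\alpha)\ne0$. The following lemma and its proof are due to Ouimet and Greaves \cite[Proof of Theorem~1]{OG}, who state them for positive definite matrices.

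\begin{lemma}[\cite{OG}]\label{lemma:orth}
Consider \eqref{eq:shift} over an algebraically closed field, with all $t_j\neq0$. Distinct solutions $\alpha,\beta$ satisfy $K(\alpha,\beta)=0$. If all principal minors of $M$ are nonzero and all solutions are simple, then there are $2^n$ solutions, and
\begin{equation}\label{eq:walsh}
\sum_\alpha c(\alpha)\,\alpha^S\alpha^R=\delta_{SR}\,\frac{t^S}{m_S}\qquad(R,S\subset[n]).
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the equations $M\alpha+b=t\odot\alpha^{-1}$ and $M\beta+b=t\odot\beta^{-1}$ shows that $\alpha-\beta$ lies in the kernel of $M+\D(t\odot\alpha^{-1}\odot\beta^{-1})$. Hence $K(\alpha,\beta)=0$.

If all principal minors are nonzero, then the leading forms $x_j(Mx)_j$ have no common nontrivial zero, and B\'ezout's theorem gives $2^n$ solutions. By \eqref{eq:K}, the square matrices $\bigl(c(\alpha)\alpha^S\bigr)_{\alpha,S}$ and $\bigl(m_S\beta^S/t^S\bigr)_{S,\beta}$ are inverse to each other. Multiplying them in the opposite order gives \eqref{eq:walsh}.
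\end{proof}

\begin{lemma}\label{lemma:P0}
Let $M$ be a $P_0$-matrix, $t\in(0,\infty)^n$ and $b\in\R^n$. Then all solutions of \eqref{eq:shift} are real and simple, their coefficients are positive, and $\sum c(\alpha)\le1$. If $\Diag M=I_n$, then also $\sum c(\alpha)\,\alpha\otimes\alpha\preceq T$.
\end{lemma}

\begin{proof}
Taking imaginary parts in $M\alpha+b=t\odot\alpha^{-1}$ gives $(M+\D(p))\operatorname{Im}\alpha=0$, where $p_j=t_j/|\alpha_j|^2>0$. Since $\det(M+\D(p))=\sum_Sm_S\,p^{[n]\setminus S}>0$, the vector $\alpha$ is real. Hence $K(\alpha,\alpha)\ge1$. By Lemma~\ref{lemma:orth}, the vectors
\[
\Bigl(\sqrt{c(\alpha)m_S/t^S}\;\alpha^S\Bigr)_{S\subset[n]}
\]
are orthonormal. Bessel's inequality for the unit vector indexed by $\emptyset$ gives $\sum c(\alpha)\le1$. If $\Diag M=I_n$ and $a\in\R^n$, apply it to the vector with entry $a_k\sqrt{t_k}$ at each singleton $\{k\}$ and zeros elsewhere. This gives $\sum c(\alpha)\la a,\alpha\ra^2\le\sum t_ka_k^2$.
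\end{proof}

For complex matrices, the terms of $K(\alpha,\alpha)$ may cancel, so there is no pointwise bound on $c(\alpha)$. We now show that no cancellation of leading terms occurs when the weights are indeterminates.

Let $\KK$ be an algebraic closure of $\C(t_1,\ldots,t_n)$, and let $\Omega=\bigcup_{e\ge1}\KK((s^{1/e}))$ be the field of Puiseux series over $\KK$, which is algebraically closed. For $a\in\Omega$, let $v(a)$ be the lowest exponent of $s$ in $a$, with $v(0)=\infty$, and put $\OO=\{a:v(a)\ge0\}$. The derivation $\theta_j=t_j\,\partial/\partial t_j$ extends uniquely to $\KK$, and then coefficientwise to $\Omega$. It vanishes on $\C[s]$ and satisfies
\begin{equation}\label{eq:theta}
v(\theta_ja)\ge v(a)\qquad(a\in\Omega).
\end{equation}

\begin{lemma}\label{lemma:valuation}
Let $N\in\C[s]^{n\times n}$, and let $u_j=s^{\tau_j}t_j$ with integers $\tau_j$. Suppose that $\alpha\in\Omega^n$ satisfies $\alpha\odot N\alpha=u$, and set $A=\D(u)^{-1}\D(\alpha)N\D(\alpha)$. Then $I_n+A$ is invertible, so $\alpha$ is simple. Its coefficient $c=1/\det(I_n+A)$ has the following properties.
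\begin{enumerate}[\rm(i)]
\item $v(c\det A_S)\ge0$ for every $S\subset[n]$. In particular, $v(c)\ge0$.
\item If $v(c)=0$, then $\min_jv(A_{ij})=0$ for every $i\in[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, the matrix $X=(\theta_j\alpha_i/\alpha_i)_{i,j}$ has entries in $\OO$. Apply $\theta_j$ to the equation $\alpha_i(N\alpha)_i=u_i$ and divide by $u_i$. The result is $X_{ij}+\sum_lA_{il}X_{lj}=\delta_{ij}$, that is,
\[
(I_n+A)X=I_n.
\]
Hence $c=\det X$. Let $A'$ be the matrix whose $i$th row is that of $A$ for $i\in S$, and that of $I_n$ otherwise. Each row of $A'X$ is a row of $I_n-X$ or of $X$. Therefore $c\det A_S=\det(A'X)\in\OO$, which proves (i).

If $v(c)=0$, then $X$ is invertible over $\OO$, so $A=X^{-1}-I_n$ has entries in $\OO$. Every row of $A$ sums to $1$, and (ii) follows.
\end{proof}

\section{Proof of the Inverse Spectral Theorem}\label{section:proof}

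By \eqref{eq:pivotmoment}, a diagonal second moment of $M$ is, up to a factor, the sum of the coefficients of a pivot of $M$. The main task is therefore to decide when this sum equals $1$, for a matrix that may have zeros on its diagonal.

\begin{proposition}\label{prop:mass}
Let $M\in\C^{n\times n}$ be arbitrary. If $M$ has no semikernel, then $\LL(1)=1$, and $\LL(x^R)=0$ for every nonempty $R\in\PP(M)$. If $M$ has a semikernel, then the rational function $\LL(1)$ is not identically $1$.
\end{proposition}

\begin{proof}
Suppose first that $M$ has no semikernel, and fix $R\in\PP(M)$. All principal minors of $N=M+sI_n$ are nonzero in $\Omega$. By Lemmas~\ref{lemma:orth} and~\ref{lemma:valuation}, the solutions $\alpha\in\Omega^n$ of $\alpha\odot N\alpha=t$ satisfy
\begin{equation}\label{eq:perturbed}
\sum_\alpha c(\alpha)\,\alpha^R=\delta_{\emptyset R}.
\end{equation}
We compare the constant terms of the two sides.

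The solutions of $F_M(x)=t$ in $\KK^n$ are simple, by Lemma~\ref{lemma:valuation} applied to $M$. By Hensel's lemma, setting $s=0$ maps the solutions $\alpha\in\OO^n$ bijectively onto them. By Lemma~\ref{lemma:generic}, the part of the sum \eqref{eq:perturbed} over $\alpha\in\OO^n$ thus has constant term $\LL(x^R)$. It remains to show that $v(c(\alpha)\alpha^R)>0$ for every solution $\alpha\notin\OO^n$.

Let $\alpha$ be such a solution, and write $c=c(\alpha)$ and $w_j=v(\alpha_j)$. Set
\[
\omega=-\min_jw_j>0,\qquad C=\{j:w_j=-\omega\}.
\]
If $i\to j$ is an arc of $M$, then the matrix $A$ of Lemma~\ref{lemma:valuation} has $v(A_{ij})=w_i+w_j$. Its only other nonzero entries are the entries $A_{jj}$ with $m_{jj}=0$, and for these $v(A_{jj})=1+2w_j$.

Assume that $v(c)=0$. By Lemma~\ref{lemma:valuation}(ii), $w_i+w_j\ge0$ on every arc, so $C$ is independent. Let $i\to j$ be an arc with $i\in C$. Then $w_j\ge\omega$. The $j$th row of $A$ has an entry of valuation zero, and this is not $A_{jj}$, because $w_j>0$. Hence there is an arc $j\to l$ with $w_l=-w_j\le-\omega$, which means that $l\in C$. Thus $C$ is a semikernel, contrary to our assumption.

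Consequently $v(c)>0$. Since $m_R\ne0$, we have $v(\det A_R)=2v(\alpha^R)$, and Lemma~\ref{lemma:valuation}(i) gives
\[
2v(c\,\alpha^R)=v(c)+v(c\det A_R)>0.
\]
This proves the first assertion.

Now let $C$ be a semikernel of $M$. Put $u_j=t_j$ for $j\in C$ and $u_j=st_j$ for $j\notin C$. These elements are algebraically independent over $\C$. By Lemma~\ref{lemma:generic}, $\LL(1)(u)$ is the sum of the coefficients of the solutions of $F_M(\alpha)=u$ in $\Omega^n$. It suffices to show that each of these coefficients has positive valuation.

Otherwise, $v(c(\alpha))=0$ for some solution $\alpha$. Write $w_j=v(\alpha_j)$, and choose $i\in C$ with $w_i$ maximal. By Lemma~\ref{lemma:valuation}(ii), there is an arc $i\to j$ with $w_i+w_j=0$. As $C$ is a semikernel, $j\notin C$ and there is an arc $j\to l$ with $l\in C$. Then $0\le v(A_{jl})=w_j+w_l-1$, so $w_l\ge w_i+1$. This contradicts the choice of $i$.
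\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
The digraph of $M$ has a loop at every vertex, so $M$ has no semikernel. Proposition~\ref{prop:mass} and Lemma~\ref{lemma:tame} give $\LL_t(1)=1$ for tame $t$. By \eqref{eq:pivotmoment},
\[
\LL(x_k^2)=t_k\,\LL^{M*k}(1),\qquad\LL(x_kx_l)=\LL^{M*k}(x_kx_l)\quad(k\ne l),
\]
and $\{k,l\}\in\PP(M*k)$ by \eqref{eq:tucker}.

If $M$ has no obstruction, then no $M*k$ has a semikernel, by Proposition~\ref{prop:obstruction}. Proposition~\ref{prop:mass} gives $\LL(x\otimes x)=T$, and (a) follows from Lemma~\ref{lemma:tame}. If $k$ belongs to an obstruction, then $M*k$ has a semikernel. Hence $\LL(x_k^2)-t_k$ is a nonzero rational function, which proves~(b).
\end{proof}

For $P_0$-matrices, Proposition~\ref{prop:mass} has a counterpart at each fixed positive weight.

\begin{proposition}\label{prop:realmass}
Let $M$ be a $P_0$-matrix and $t\in(0,\infty)^n$. Then $\sum_{\I_t(M)}c(\alpha)<1$ if and only if $M$ has a $t$-semikernel.
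\end{proposition}

\begin{proof}
Assume that $\sum c(\alpha)<1$. For real $s>0$, the principal minors of $M+sI_n$ satisfy
\begin{equation}\label{eq:minors}
\det(M+sI_n)_S\ge\max\{m_S,\,s^{\#S}\}.
\end{equation}
By Lemmas~\ref{lemma:orth} and~\ref{lemma:P0}, the set $\I_t(M+sI_n)$ consists of $2^n$ real points, whose coefficients are positive and sum to $1$. For small $s$, these points and their coefficients are algebraic functions of $s$, so they have convergent Puiseux expansions. A bounded branch converges to a point $\alpha\in\I_t(M)$, and its coefficient tends to $c(\alpha)$. Since $\alpha$ is simple, at most one branch converges to it. Hence there is an unbounded branch $x=x(s)$ whose coefficient has a positive limit.

Write $x_j\sim a_js^{w_j}$ as $s\to0$, with $a_j\ne0$. The reciprocal of the coefficient of $x$ is bounded, and it is a sum of nonnegative terms by \eqref{eq:K}. By \eqref{eq:minors}, it follows that $w(S)\ge0$ for all $S\in\PP(M)$, and that $sx_j^2$ is bounded for every $j$. The latter fact implies that
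\begin{equation}\label{eq:approx}
t_j/x_j-(Mx)_j=sx_j\to0\qquad(j\in[n]).
\end{equation}

Call a vertex $j$ negative, neutral or positive according to the sign of $w_j$. There is a negative vertex, since $x$ is unbounded. If $j$ is positive, then $(Mx)_j$ has order $s^{-w_j}$ by \eqref{eq:approx}, so there is an arc $j\to i$ with $w_i+w_j\le0$. Form a subgraph $G$ of the digraph of $M$ by keeping one such arc at each positive vertex, and all arcs starting at the other vertices. On a cycle of $G$, pair each positive vertex with its successor. Each pair, and each unpaired vertex, contributes at most $0$ to the sum of $w$ over the cycle. This sum is nonnegative by Lemma~\ref{lemma:cycles}. Therefore \emph{every negative vertex on a cycle of $G$ is preceded by a positive vertex}.

Choose a negative vertex for which the set $Y$ of vertices reachable from it in $G$, including itself, is as small as possible. Let $C$ be the set of negative vertices in $Y$. By minimality, all of $Y$ is reachable from each vertex of $C$. Hence every arc of $G$ from $Y$ to $C$ lies on a cycle of $G$, and so it starts at a positive vertex. It follows that $C$ is independent in $M$, and that $B(C)\cap Y$ is exactly the set of positive vertices of $Y$.

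All arcs of $M$ starting at a negative or neutral vertex of $Y$ belong to $G$, so they end in~$Y$. Consequently, $Z=Z(C)$ consists of neutral vertices of $Y$, and every arc of $M$ starting in $C\cup Z$ ends in $Z$ or at a positive vertex. The coordinates of $x$ at positive vertices tend to~$0$. If $Z\neq\emptyset$, then \eqref{eq:approx} shows that $z=\lim x_Z$ satisfies $M_Zz=t_Z\odot z^{-1}$ and $M_{C,Z}\,z=0$. Thus $C$ is a $t$-semikernel.

\smallskip

Conversely, let $C$ be a $t$-semikernel, with $B=B(C)$, $Z=Z(C)$ and associated vector $z$, which is real by Lemma~\ref{lemma:P0}. Put $W=[n]\setminus(C\cup B\cup Z)$. Blocks indexed by empty sets are to be omitted below. By definition,
\begin{equation}\label{eq:blocks}
M_{C\cup Z\cup W,\,C}=0,\qquad M_{C\cup Z,\,W}=0,\qquad M_{C,Z}\,z=0.
\end{equation}
We construct a large solution of \eqref{eq:shift} with a small shift $b$, whose coefficient is not small.

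No row of $M_{B,C}$ vanishes, so we may fix $\xi\in\R^C$ such that $\xi$ and $M_{B,C}\,\xi$ have no zero coordinate. Let $\eps>0$. By Lemmas~\ref{lemma:orth} and~\ref{lemma:P0}, the equation
\[
y\odot\bigl((M_W+\eps I)y+M_{W,Z}\,z\bigr)=t_W
\]
has a real solution $y$ with coefficient at least $2^{-n}$. By \eqref{eq:K} and \eqref{eq:minors},
\begin{equation}\label{eq:y}
K_W(y,y)\le2^n\qquad\text{and}\qquad\eps y_j^2\le2^nt_j\quad(j\in W),
\end{equation}
where $K_W$ is the function \eqref{eq:K} for $M_W$ and $t_W$. For small $s>0$, define $x\in\R^n$ by
\[
x_C=\xi/s,\qquad x_B=s\eta,\qquad x_Z=z,\qquad x_W=y.
\]
Here $\eta=\eta(s)$ is the solution of
\[
\eta\odot\bigl(M_{B,C}\,\xi+sM_{B,Z}\,z+sM_{B,W}\,y+s^2M_B\,\eta\bigr)=t_B
\]
provided by the implicit function theorem, with $\eta(0)=t_B\odot(M_{B,C}\,\xi)^{-1}$. The vector $x$ solves \eqref{eq:shift} with $b=t\odot x^{-1}-Mx$. By \eqref{eq:blocks}, for fixed $\eps$ and $s\to0$,
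\[
b_B=0,\qquad b_{C\cup Z}=O(s),\qquad b_W=\eps y+O(s).
\]

To estimate $K(x,x)$, take the matrix $I_n+T^{-1}\D(x)M\D(x)$, multiply its columns in $Z$ by $s$ and divide its rows in $Z$ by $s$. The determinant does not change. By \eqref{eq:blocks}, the new matrix converges as $s\to0$. The limit is block diagonal with respect to $C\cup B\cup Z$ and $W$, and its first block depends only on $M$, $t$, $\xi$ and $z$. Hence $K(x,x)\to\kappa K_W(y,y)$, with a constant $\kappa$ that is independent of $\eps$.

Now let $\eps\to0$, choosing $s=s(\eps)$ sufficiently small. By \eqref{eq:y}, we have $b\to0$, while $|x|\to\infty$ and $c(x)\ge\delta$ for a constant $\delta>0$. Every $\alpha\in\I_t(M)$ is simple, so it is the limit of solutions of \eqref{eq:shift} as $b\to0$. These solutions are eventually distinct from each other and from $x$. Applying Lemma~\ref{lemma:P0} and passing to the limit, we obtain $\sum_{\I_t(M)}c(\alpha)+\delta\le1$.
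\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $M$ be a $P_0$-matrix and let $t$ be positive. Lemma~\ref{lemma:P0} shows that the inverse eigenvectors are real, that their coefficients are positive, and that \eqref{eq:bessel} holds. Since $M$ has no independent set, Lemma~\ref{lemma:P0} and Proposition~\ref{prop:realmass} give $\sum c(\alpha)=1$. The measure $\mu_t$ is even, hence centered.

A positive semidefinite matrix with zero diagonal vanishes. Thus equality in \eqref{eq:bessel} means that $\LL_t(x_k^2)=t_k$ for all $k$. By \eqref{eq:pivotmoment}, this is the same as $\LL_t^{M*k}(1)=1$ for all $k$. Each $M*k$ is a $P_0$-matrix by \eqref{eq:tucker}, so the criterion for equality follows from Lemma~\ref{lemma:P0} and Proposition~\ref{prop:realmass}. In case (a), no $M*k$ has a zero on its diagonal, so there are no independent sets. Part (b) follows from Theorem~\ref{thm:complex}. Part (c) follows from Proposition~\ref{prop:obstruction}, because a semikernel is a $t$-semikernel for every $t$.

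\smallskip

It remains to prove that if $\I_t(M)\subset\R^n$ for all positive $t$, then $M$ is a $P_0$-matrix. By Theorem~\ref{thm:complex} and Lemma~\ref{lemma:generic}, every principal submatrix of $M$ has a simple inverse eigenvector for some positive weight. In particular, its Jacobian is not the zero polynomial.

Take such an inverse eigenvector of $M$ itself. The local inverse of $F_M$ has an invertible differential and maps real weights to real vectors. Hence $Mx=F_M(x)\odot x^{-1}$ is real on a nonempty open subset of $\R^n$, and $M$ is real.

Suppose that $m_S<0$ for some $S$. Then $M_S$ has a negative eigenvalue. Extending an eigenvector by zeros gives a nonzero $z\in\R^n$ with $z_j(Mz)_j<0$ for all $j\in\supp z$. Among all such vectors, choose one whose support $R$ is maximal, and put $Q=[n]\setminus R$. The inequalities persist under small changes of $z$. If $M_{\{j\},R}\ne0$ for some $j\in Q$, we could arrange that $(Mz)_j\ne0$, and then enlarge the support by giving $z_j$ a small value of the opposite sign. Hence $M_{Q,R}=0$.

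We may also assume that $J_{M_R}(z_R)\ne0$. Then $iz_R$ is a simple inverse eigenvector of $M_R$ with the positive weight $t_R=-z_R\odot M_Rz_R$. If $Q=\emptyset$, this is a contradiction. Otherwise, let $\beta$ be an inverse eigenvector of $M_Q$ with a positive weight $t_Q$. For small $\eps>0$, the equation $x\odot(M_Rx+\eps M_{R,Q}\,\beta)=t_R$ has a solution $x$ close to $iz_R$. Then $(x,\eps\beta)$ is a nonreal inverse eigenvector of $M$ with the positive weight $(t_R,\eps^2t_Q)$, which is again a contradiction.
\end{proof}

\section{Extensions}\label{section:extensions}

The proof of Theorem~\ref{thm:complex} used only pivots of order one. General pivots determine which of the relations \eqref{eq:walsh} survive for an arbitrary matrix.

\begin{theorem}[Higher moments of arbitrary matrices]\label{thm:moments}
Let $M\in\C^{n\times n}$ and $S\in\PP(M)$. The following are equivalent:
\begin{enumerate}[\rm(i)]
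\item $M*S$ has no semikernel;
\item $\LL_t(x^Sx^R)=\delta_{SR}\,t^S/m_S$ for every $R\in\PP(M)$ and every tame weight $t$;
\item $\LL_t\bigl((x^S)^2\bigr)=t^S/m_S$ for generic $t$.
\end{enumerate}
These conditions hold whenever $m_{S\triangle\{j\}}\ne0$ for all $j\in[n]$.
\end{theorem}

\begin{proof}
By \eqref{eq:tucker}, $R\in\PP(M)$ if and only if $R\triangle S\in\PP(M*S)$. Apply Proposition~\ref{prop:mass} to $M*S$, and use \eqref{eq:pivotmoment} and Lemma~\ref{lemma:tame}. This shows that (i) implies (ii) and that (iii) implies (i). Clearly, (ii) implies (iii). Finally, the diagonal entries of $M*S$ are $m_{S\triangle\{j\}}/m_S$. If none of them vanishes, there is no independent set.
\end{proof}

Higher moments give access to weights that are not tame. The more principal minors are nonzero, the more solutions may escape without affecting the decomposition.

\begin{theorem}[Inverse Spectral Theorem with escaping solutions]\label{thm:deficiency}
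Let $M\in\C^{n\times n}$ satisfy $\Diag M=I_n$, and suppose that its principal minors of order at most $\rho$ are nonzero, where $2\le\rho\le n$. If $\I_t(M)$ is finite and $\ell(t)<2\rho-2$, then \eqref{eq:IST} holds.

The bound is sharp for every $\rho\ge2$: there are such a matrix $M$, with $n=\rho+1$, and a weight $t$ for which $\I_t(M)$ is finite, $\ell(t)=2\rho-2$, and \eqref{eq:IST} fails.
\end{theorem}

\begin{proof}
We first show that $\LL(g)$ is a polynomial whenever $\deg g\le2\rho-2$. Consider a monomial of degree at most $\rho-1$ which is not squarefree, and let $S$ be the set of its variables. It is divisible by $x^Sx_k$ for some $k\in S$. Since $M_S$ is invertible, $x_k$ is a linear combination of the forms $(Mx)_j$ with $j\in S$ and $x_j$ with $j\notin S$. Moreover, $x^S(Mx)_j=t_jx^{S\setminus\{j\}}$ on $\I_t(M)$ for $j\in S$. On this set, the monomial is therefore a combination, with coefficients in $\C[t]$, of monomials of lower degree and monomials of the same degree with more variables. By iteration, it is such a combination of the monomials $x^R$ with $\#R\le\rho-1$. Every monomial of degree at most $2\rho-2$ is a product of two monomials of degree at most $\rho-1$, so the claim follows from Theorem~\ref{thm:moments}.

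Since $\ell=\ell(t)$ is even, $\ell\le2\rho-4$. Let $t'\to t$ along a sequence of generic weights, and let $\beta_1,\ldots,\beta_\ell\in\I_{t'}(M)$ be the points that tend to infinity. Passing to a subsequence, we may assume that each $\beta_i/|\beta_i|$ converges. Choose a linear form $\lambda$ that vanishes at none of the limits. The polynomial
\[
q(x)=\prod_{i=1}^{\ell}\Bigl(1-\frac{\lambda(x)}{\lambda(\beta_i)}\Bigr)
\]
vanishes at every $\beta_i$ and tends to $1$ coefficientwise. Let $\deg g\le2$. The points $\beta_i$ do not contribute to $\LL_{t'}(gq)$, so $\LL_{t'}(gq)\to\LL_t(g)$ by \eqref{eq:continuity}. On the other hand, $\deg(gq)\le2\rho-2$, so $\LL_{t'}(gq)\to\LL(g)(t)$ by the previous paragraph. Since $\LL(1)=1$ and $\LL(x\otimes x)=T$ by Theorem~\ref{thm:complex}, this proves \eqref{eq:IST}.

\smallskip

For sharpness, let $n=\rho+1$ and $M=I_n-\frac1n\one\otimes\one$. Its principal minors of order $k$ equal $1-k/n$. Multiplying both $M$ and $t$ by $n/(n-1)$ normalizes the diagonal, and it changes neither the solutions nor $\LL_t$. By Theorem~\ref{thm:complex}, it therefore suffices to find a weight $t^*$ of deficiency $2n-4$ and a quadratic form $g$ such that $\LL_t(g)$ does not tend to $\LL_{t^*}(g)$ as $t\to t^*$ through generic weights.

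Let $t^*_1,\ldots,t^*_n$ be the roots of $\zeta^n-\zeta-1$, and write $p_k(t)=\sum_jt_j^k$. By Newton's identities, $p_k(t^*)=0$ for $1\le k\le n-2$, while $p_{n-1}(t^*)\ne0$. Put $u=\frac1n\sum_jx_j$ and $r_j=2x_j-u$. The system $F_M(x)=t$ becomes
\[
r_j^2=u^2+4t_j\quad(j\in[n]),\qquad\sum_jr_j=nu.
\]
Fix a large $L$, and let $t$ be close to $t^*$. The solutions with $|u|<L$ form a uniformly bounded set. If $|u|\ge L$, the last equation forces $r_j=u(1+4t_j/u^2)^{1/2}$ for every $j$, with the principal branch of the root. Thus the solutions with $|u|\ge L$ correspond to the zeros of
\[
H_t(u)=\frac1n\sum_jr_j-u=\frac1n\sum_{k\ge1}\binom{1/2}{k}4^kp_k(t)\,u^{1-2k}.
\]
We have $H_{t^*}(u)\sim\gamma u^{3-2n}$ at infinity, with $\gamma\ne0$. For large $L$, this function has no finite zero with $|u|\ge L$, so $\I_{t^*}(M)$ is bounded, hence finite. For generic $t$, the function $H_t$ has a simple zero at infinity. By Rouch\'e's theorem in the variable $1/u$, it has $2n-4$ further zeros in $|u|>L$, and they tend to infinity as $t\to t^*$. Hence $\ell(t^*)=2n-4$.

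The Jacobi matrix of $F_M$ is $\D(r)-\frac1n\,x\otimes\one$. At the solutions with $|u|>L$, its determinant is
\[
\Bigl(1-\frac1n\sum_j\frac{x_j}{r_j}\Bigr)\prod_jr_j=-\frac12H_t'(u)\prod_jr_j.
\]
Since $(Mx)_j=(r_j-u)/2$, formula \eqref{eq:J} shows that their coefficients are $-2\varphi_t(u)/H_t'(u)$, where
\[
\varphi_t(u)=\prod_j\frac{r_j-u}{2r_j}\sim t_1\cdots t_n\,u^{-2n}\qquad(u\to\infty).
\]
Take $g=u^2$. For generic $t$, the function $u^2\varphi_t/H_t$ is $O(u^{-3})$ at infinity. By the residue theorem, the contribution of the escaping solutions to $\LL_t(g)$ is
\[
\frac1{\pi i}\int_{|u|=L}\frac{u^2\varphi_t(u)}{H_t(u)}\,\mathrm{d}u.
\]
As $t\to t^*$, this tends to the same integral for $t^*$, which equals $2t_1^*\cdots t_n^*/\gamma\ne0$. The contribution of the remaining solutions tends to $\LL_{t^*}(g)$, and the proof is complete.
\end{proof}

After a diagonal similarity, the last example has weight $\one$. Thus the properness assumption of \cite[Theorem~1]{Ambrus26} cannot be replaced by the nonvanishing of all principal minors other than the determinant, and some condition on the weight is necessary in Theorem~\ref{thm:complex}(a).

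\section{Consequences}\label{section:consequences}

For symmetric matrices, there is a simple sufficient condition for tameness.

\begin{corollary}[Complex symmetric matrices]\label{cor:symmetric}
Let $M\in\C^{n\times n}$ be symmetric with $\Diag M=I_n$. Then \eqref{eq:IST} holds for generic weights if and only if $m_{kl}^2\ne1$ for all $k\ne l$. In that case, it holds for every weight $t$ such that
\[
\sum_{j\in\supp\xi}t_j\ne\sum_{j\in\supp M\xi}t_j
\]
for all nonzero $\xi\in\C^n$ with $\xi\odot M\xi=0$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:obstruction} is automatic for symmetric matrices, so the first assertion follows from Theorem~\ref{thm:complex}. Suppose that $t$ is not tame. Take a sequence with $|x|\to\infty$, $F_M(x)\to t$ and $x/|x|\to\xi$. Then $\xi\ne0$ and $\xi\odot M\xi=0$. If $\xi_j\ne0$, then $|x|(Mx)_j\to t_j/\xi_j$. If $(M\xi)_j\ne0$, then $|x|x_j\to t_j/(M\xi)_j$. Passing to the limit in the identity $|x|\,\xi^\top Mx=|x|\,(M\xi)^\top x$ shows that the two sums are equal.
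\end{proof}

For $t=\one$, the condition says that there is no $\xi\neq0$ for which $\xi$ and $M\xi$ have disjoint supports of the same size. It holds for proper matrices, where $\xi\odot M\xi=0$ forces $\xi=0$, and for real Gram matrices, where it forces $M\xi=0$. For symmetric matrices, the two settings of \cite{Ambrus26} are thus instances of a single statement.

Next, we refine the B\'ezout bound $2^n$ on the number of inverse eigenvectors.

\begin{corollary}\label{cor:count}
Every $M\in\C^{n\times n}$ satisfies $d(M)\le\#\PP(M)$. Equality holds if and only if none of the matrices $M*S$, $S\in\PP(M)$, has a semikernel.
\end{corollary}

\begin{proof}
Let $t$ be generic. By \eqref{eq:K} and Lemma~\ref{lemma:orth}, the matrix $\bigl(c(\alpha)\alpha^S\bigr)$, indexed by $\alpha\in\I_t(M)$ and $S\in\PP(M)$, has the right inverse $\bigl(m_S\beta^S/t^S\bigr)$. This proves the inequality. In the case of equality the matrices are square, so \eqref{eq:walsh} holds for $R,S\in\PP(M)$, and Theorem~\ref{thm:moments} excludes semikernels. Conversely, if there are no semikernels, the same theorem gives
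\[
d(M)=\sum_{\I_t(M)}c(\alpha)K(\alpha,\alpha)=\sum_{S\in\PP(M)}\frac{m_S}{t^S}\,\LL_t\bigl((x^S)^2\bigr)=\#\PP(M).\qedhere
\]
\end{proof}

The following estimate yields the polarization inequalities when $M$ is a Gram matrix; see \cite[Section~7]{Ambrus26}. It does not require symmetry.

\begin{corollary}\label{cor:small}
Let $M$ be a $P_0$-matrix with $\Diag M=I_n$, let $t\in(0,\infty)^n$, and let $A$ be a real positive semidefinite matrix. Then some $\alpha\in\I_t(M)\subset\R^n$ satisfies $\la A\alpha,\alpha\ra\le\tr(AT)$. In particular, the equation $M\alpha=\alpha^{-1}$ has a real solution with $|\alpha|\le\sqrt n$.
\end{corollary}

\begin{proof}
By \eqref{eq:bessel}, the mean of $\la A\alpha,\alpha\ra$ with respect to the probability measure $\mu_t$ is at most $\tr(AT)$.
\end{proof}

Finally, the search over subsets in Theorem~\ref{thm:complex} cannot be replaced by a polynomial-time test unless $\mathrm{P}=\mathrm{NP}$.

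\begin{corollary}\label{cor:np}
Given a rational matrix $M$ with $\Diag M=I_n$, it is $\mathrm{coNP}$-complete to decide whether \eqref{eq:IST} holds for generic weights.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:complex}, an obstruction is a certificate of failure, and it can be checked in polynomial time. Deciding whether a digraph has a nonempty semikernel is NP-complete \cite{DT}. Given a digraph, add an isolated vertex. The new digraph has a semikernel with at least two elements if and only if the original one has a semikernel.

Form a matrix whose entries at the arcs are distinct primes, and whose other entries are~$1$. A $2\times2$ submatrix is singular exactly when its four entries equal $1$. Dividing each row by its diagonal entry changes no ranks. The obstructions of the resulting matrix are therefore precisely the semikernels of the new digraph with at least two elements.
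\end{proof}

\end{document}
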